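\documentclass[pra,twocolumn,amsmath,amssymb]{revtex4-1}
\usepackage[T1]{fontenc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{Universal Motional Dynamical Decoupling with an Optimal Error Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Motional dynamical decoupling protects a matter-wave interferometer by steering its arms along paths on which the influence of the environment cancels. The original sequences remove constant homogeneous forces, but anharmonic potentials only if they are static, and only to first order. Here we show that a train of loops with alternating signs and tapered amplitudes decouples the interferometer from every potential that is analytic in position and time and whose force lies below a classical threshold. The bound holds to all orders and for every motional state, and it covers both the relative phase and the overlap of the wave packets. The error falls as $\exp(-\pi v t_c/D)$, where $t_c$ is the time scale of the potential, $D$ the separation, and $v$ the separation per unit time of a single resonant loop. We prove that this exponent is optimal for a given trap and maximal spin force, and that loops of equal amplitude, as in Walsh and concatenated sequences, reach at best its square root. The separation remains linear in time and independent of the magnetic field gradient, up to a factor nearly logarithmic in the error. The sequence can be realised exactly with an adjustable gradient, or with $\pi$-pulses alone at an additional error that we bound.
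\end{abstract}

\maketitle

Interference is the most direct evidence that a body has followed two paths at once. Observing it with ever larger masses would constrain collapse models~\cite{Bassi} and might reveal whether gravity can create entanglement~\cite{Bose,Marletto}. One route uses a nitrogen-vacancy (NV) center in a magnetic field gradient to split the wave function of its host nanodiamond~\cite{Scala,Yin,Wan}. A large superposition, however, is also an excellent detector of its surroundings. Any potential that distinguishes the arms shifts their relative phase, and if its force is inhomogeneous it also keeps the wave packets from meeting again.

Pedernales, Morley and Plenio proposed to cancel such effects dynamically~\cite{PMP}. They showed that spin flips resonant with the diamagnetic oscillation of the diamond make the separation grow linearly in time, at a rate independent of the gradient, and that these flips can remove the phase due to a constant homogeneous force. Repeating the loop with the arms exchanged also removes the first-order phase of a static potential of any shape. They left open whether a sequence can be universal for nonlinear potentials beyond this weak, static limit. Later work has combined the doubled loop with fast decoupling of the spin~\cite{Wood}, analysed and mitigated inertial noise~\cite{Toros,Wu,Moorthy}, applied echo sequences to backaction evasion~\cite{Prema}, and used inverted potentials to reach larger separations~\cite{Braccini,Rizaldy}. For atom interferometers, anharmonic backgrounds have been treated by perturbative compensation~\cite{Ufrecht}.

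Higher-order decoupling is well developed for qubits~\cite{CDD,Uhrig,Kim} and for quadratic bosonic Hamiltonians~\cite{Heinze}, and Walsh modulation cancels frequency errors in ion gates order by order~\cite{Hayes}. Closest in spirit to our work are soft quantum control, where a smooth envelope suppresses off-resonant couplings exponentially~\cite{Haase}, and the adiabatic elimination of spin-motion entanglement in harmonic ion traps~\cite{Sutherland,Hughes}. We take the idea of a smooth envelope from these works. The exponential accuracy of averaging in analytic systems goes back to Neishtadt~\cite{Neishtadt}. To our knowledge, none of these results bounds the loss of coherence in an unknown, anharmonic and time-dependent potential to all orders, or says how much separation such protection must cost.

In this article, we settle both questions for analytic potentials. We give an explicit sequence whose error is exponentially small in the ratio between the time scale of the potential and the duration of one loop. The condition on the strength of the potential does not contain $\hbar$, so the phase acquired along each arm may be enormous. We then prove that no other modulation of the spin force has a better exponent, and that no sequence of equal loops comes close to it.

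The first section introduces the model and the sequence. The second states the bound, establishes its optimality, and evaluates it for a nanodiamond. The proofs are given in the appendices.

\section{Setup and protocol}

We work with the one-dimensional model of Ref.~\cite{PMP}. In the frame that follows the spin flips, the center of mass of a diamond of mass $M$ obeys
\begin{equation}
\label{H}
H=\frac{\hat p^2}{2M}+\frac{M\omega^2\hat x^2}{2}-f s(t)\sigma_z\hat x+V(\hat x,t).
\end{equation}
Here $\sigma_z=\pm1$ labels the arms, $f=\hbar\gamma_{\rm e}B'$ is the force that the gradient $B'$ exerts on the spin, and $V$ is an uncontrolled potential. The control satisfies $|s(t)|\le1$, and each $\pi$-pulse, taken to be ideal, reverses its sign. We write $x_e=f/(M\omega^2)$ and $x_0=\sqrt{\hbar/(2M\omega)}$.

For $V=0$ the arms are displaced by $\pm q(t)$, where
\begin{equation}
\label{q}
\ddot q+\omega^2q=\omega^2x_e\,s(t).
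\end{equation}
We call a protocol closed if $q=\dot q=0$ at its beginning and its end, and we call $2\max|q|$ its separation. Let us displace each arm by $(\pm q,\pm M\dot q)$ in phase space and pass to the interaction picture of the oscillator. Equation~(\ref{q}) cancels the linear terms. What remains is a c-number quadratic in the control, which is the same for both arms, and
\begin{equation}
\label{Hpm}
H_\pm(t)=V\big(\hat x(t)\pm q(t),t\big),
\end{equation}
with $\hat x(t)=\hat x\cos\omega t+\hat p\sin\omega t/(M\omega)$. No rotating wave approximation is made.

Let $U_\pm$ be the propagators of $H_\pm$ over a closed protocol. We measure the error by the operator norm
\begin{equation}
\epsilon=\|U_+-U_-\|.
\end{equation}
For any motional state $\rho$, the final spin coherence $C={\rm Tr}(\rho\,U_-^\dagger U_+)$ satisfies $|1-C|\le\epsilon$, and the wrong output port has probability $(1-{\rm Re}\,C)/2\le\epsilon^2/4$. Thus $\epsilon$ controls both the phase and the visibility, at any motional temperature.

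Our building block is the resonant loop of Ref.~\cite{PMP}. It lasts $N$ trap periods, $\tau=2\pi N/\omega$, and its control is $s_1(t)=\sgn\sin\omega t$ for $0<t<\tau/2$, continued by $s_1(\tau-t)=s_1(t)$. During the half period number $m=0,\dots,N-1$, the path is
\begin{equation}
\label{q1}
q_1(t)=x_e\big[(-1)^m-(2m+1)\cos\omega t\big],
\end{equation}
and $q_1(\tau-t)=q_1(t)$. The loop is closed and has separation
\begin{equation}
D=4Nx_e=v\tau,\qquad v=\frac{2f}{\pi M\omega}.
\end{equation}
In a diamagnetic trap both $f$ and $\omega$ are proportional to $B'$, so $v$ does not depend on the gradient.

\subsection{A tapered amplification sequence}

Choose a length $\ell>D$ and a time $t_c$. They will be the scales on which the potential is required to be smooth. Define
\begin{equation}
n=\frac{\pi t_c}{\tau}=\frac{\pi v t_c}{D},\qquad \Lambda=\ln\frac{\ell}{D}.
\end{equation}
We run an even number $L$ of loops in the interval $|t|\le T/2$, with $T=L\tau$. Loop $j=-L/2,\dots,L/2-1$ is centered at $t_j=(j+\frac12)\tau$ and has the control $s(t)=c_js_1(t-j\tau)$, where
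\begin{align}
\label{cj}
c_j&=(-1)^jg(t_j),\\
\label{g}
g(t)&=\exp\left\{\Lambda\left[1-\frac{\cosh(\pi t/2t_c)}{\cosh(\pi\tau/4t_c)}\right]\right\}.
\end{align}
This is a double-exponential envelope, of the kind used in numerical quadrature~\cite{TM}. We take $L$ large enough that
\begin{equation}
\label{L}
\cosh\frac{\pi^2L}{4n}\ge\frac{n}{\Lambda}\cosh\frac{\pi^2}{4n},
\end{equation}
which is equivalent to $Dg(T/2)\le\ell e^{-n}$. For $\Lambda\ge1$ this requires only $L=O(n\ln n)$.

All amplitudes obey $|c_j|\le1$. The two central loops have amplitudes $\mp1$ and form the doubled sequence of Ref.~\cite{PMP}, so the separation is $D=vT/L$. The other loops switch this pair on and off gently.

The reason this should help is spectral. An anharmonic potential generates all harmonics of the trap frequency, and these are even multiples of $\pi/\tau$. The difference between the arms changes sign from one loop to the next, so it contains only odd multiples of $\pi/\tau$. A slow envelope and a slow potential can bridge this gap only through the exponentially small tails of their spectra.

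The amplitudes $|c_j|$ are the one new resource. They are realised exactly, with the pulses of the original loop, if the gradient is rescaled between loops while an auxiliary trap holds $\omega$ fixed. At a fixed gradient they can be set by the duty cycle of additional $\pi$-pulses. With two such pulses in each time interval $h$, the protocol remains exactly closed and $q(t)$ changes by at most $x_e(\omega h)^2/8$, see Appendix~\ref{app:pulses}.

\section{Sources of decoherence}

We first specify the potentials and bound their effect on the tapered sequence. We then ask whether any other sequence could do better.

\subsection{Relative phases and imperfect overlap}

\subsubsection{Smooth inhomogeneous forces}

Write the real force $F=-\partial_xV$ as a superposition of plane waves, and define its strength $F_0$ by
\begin{align}
F(x,t)&=\int e^{i(kx+\nu t)}\,d\mu(k,\nu),\\
\label{F0}
F_0&=\int e^{\ell|k|+t_c|\nu|}\,d|\mu|(k,\nu).
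\end{align}
The complex measure $\mu$ may have discrete and continuous parts. A finite $F_0$ expresses that the force is analytic on the scales $\ell$ and $t_c$. Nothing else about it needs to be known.

A homogeneous vibration $F_1\cos\nu t$ has $F_0=|F_1|e^{|\nu|t_c}$. An error $\kappa$ in the trap stiffness, modelled by $V=\kappa\ell^2[1-\cos(x/\ell)]$, has $F_0=e|\kappa|\ell$. A charge or mass passing transversely at distance $d$ with speed $u$ gives $V\propto(x^2+u^2t^2+d^2)^{-1/2}$, for which $F_0$ is finite if $\ell^2+u^2t_c^2<d^2$. For static potentials $t_c$ can be chosen freely.

\subsubsection{A bound to all orders}

Our main result is the following. Let $n\ge3$, let $L$ satisfy Eq.~(\ref{L}), and set
\begin{equation}
T_*=2T+\frac{8t_c}{\pi}\big[1+\ln(n+1)\big].
\end{equation}
\emph{For every potential with}
\begin{equation}
\label{cond}
\frac{F_0T_*}{M\omega}\le\frac{\ell}{2},
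\end{equation}
\emph{the tapered sequence has the error}
\begin{equation}
\label{main}
\epsilon\le40\,\frac{F_0\ell T_*}{\hbar}\,\exp\left(-\frac{\pi vt_c}{D}\right).
\end{equation}
The proof is given in Appendix~\ref{app:upper}. There we also show that the potential changes the mean distance between the arms by less than $0.11D$ at all times, so the superposition is indeed formed. Since the bound is uniform in $V$, it survives any average over shot-to-shot fluctuations.

Condition~(\ref{cond}) is classical. It says that the force, even if it acted resonantly, could not move the diamond across the length on which the force varies. It does not require the phase $F_0DT/\hbar$ to be small, as an expansion in the potential would. Together, Eqs.~(\ref{cond}) and (\ref{main}) give
\begin{equation}
\epsilon\le10\,(\ell/x_0)^2e^{-n}.
\end{equation}
An error $\delta$ against all these potentials is therefore guaranteed by $n=\ln(10\ell^2/x_0^2\delta)$. The linear, gradient-independent growth $D=vT/L$ is retained, slowed by the factor $L=O(n\ln n)$.

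\subsubsection{Constant forces and imperfections of the field}

The amplitudes come in opposite pairs, $c_{-1-j}=-c_j$, and this preserves the exact cancellations of Ref.~\cite{PMP}. Because $\hat x(t)$ has period $\tau$, we have $\int(H_+-H_-)dt=0$ for every static potential, smooth or not. A constant homogeneous force, such as a component of gravity, is removed by a shift of the origin. This leaves $F_0$ unchanged and produces a phase proportional to $\int s\,dt=0$. Such a force may therefore have any size and need not be counted in $F_0$.

Drifts and curvature of the applied field add a spin-dependent term $s(t)\sigma_zW(\hat x,t)$ to Eq.~(\ref{H}). If $W=\int e^{i(kx+\nu t)}d\mu_W$, the result (\ref{cond})--(\ref{main}) continues to hold with $F_0$ replaced by $F_0+W_0/D$, where
\begin{equation}
W_0=\int(1+\ell|k|)\,e^{\ell|k|+t_c|\nu|}\,d|\mu_W|.
\end{equation}
This is also proved in Appendix~\ref{app:upper}. From here on we set $W=0$.

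\subsection{Limits on the suppression}

To compare protocols we use their worst-case susceptibility to weak potentials,
\begin{equation}
\chi=\limsup_{\lambda\to0}\ \frac1\lambda\sup_{F_0\le\lambda}\epsilon .
\end{equation}
For the tapered sequence, $\chi\le40\ell T_*e^{-n}/\hbar$.

\subsubsection{Arbitrary modulation of the spin force}

Fix any $N\ge1$, with $\tau$, $D$ and $n$ as above. In Appendix~\ref{app:lower} we prove that \emph{every closed protocol with $|s|\le1$ and separation $D'>D$, whatever its duration, has}
\begin{equation}
\label{lower}
\chi\ge\frac{\tau(D'-D)}{8\hbar}\,\exp\left(-\frac{\pi vt_c}{D}\right).
\end{equation}
The exponent is exactly that of Eq.~(\ref{main}). The obstruction is a slow modulation of the trap stiffness. To be insensitive to it, a path must have almost no spectral weight near $\omega$, and a bounded force cannot drive such a path far.

Let $\chi_{\min}$ be the infimum of $\chi$ over protocols with separation at least $D'$, and suppose that $4Nx_e<D'\le4(N+1)x_e<\ell$. We apply Eq.~(\ref{lower}) with $N$ and Eq.~(\ref{main}) with $N+1$. The prefactors grow at most polynomially with $t_c$, so as $t_c\to\infty$,
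\begin{equation}
\frac{\pi v}{4(N+1)x_e}-o(1)\le\frac{-\ln\chi_{\min}}{t_c}\le\frac{\pi v}{4Nx_e}+o(1).
\end{equation}
The best decay rate is thus $\pi v/D'$, to a relative accuracy $1/N$ set by the discreteness of the loop. In this regime it is the time scale of the noise that limits a protected superposition, however long the experiment lasts. We do not claim that our prefactor or our duration $T$ is optimal. Protocols that modulate or invert the trap~\cite{Braccini,Rizaldy} lie outside Eq.~(\ref{H}) and are not constrained by this bound.

\subsubsection{Loops of equal amplitude}

Consider now any nonzero sequence of the loops~(\ref{q1}) with $c_j\in\{-1,0,1\}$. This class contains the sequences of Ref.~\cite{PMP} and all their Walsh and concatenated extensions. Number the loops from zero and let $P(z)=\sum_jc_jz^j$. Appendix~\ref{app:lower} shows that
\begin{equation}
\label{sign}
\chi\ge\frac{D\tau}{32\hbar}\,|P(e^{i\theta})|\,e^{-n|\theta|/\pi}\quad\text{for all }|\theta|\le\tfrac12 .
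\end{equation}
For the doubled loop, $P=1-z$, the choice $\theta=\pi/n$ shows that the suppression is only of order $1/n$.

For longer sequences we use a theorem of Borwein and Erd\'elyi~\cite{BE}. There is an absolute constant $c$ such that every nonzero polynomial with coefficients in $\{-1,0,1\}$ satisfies $\max_{|\theta|\le\theta_0}|P(e^{i\theta})|\ge e^{-c/\theta_0}$ for $0<\theta_0\le\pi$. Taking $\theta_0=n^{-1/2}$, we find for $n\ge4$
\begin{equation}
\chi\ge\frac{D\tau}{32\hbar}\,e^{-(c+1/\pi)\sqrt n}.
\end{equation}
No choice of signs, for any number of loops, can therefore match the factor $e^{-n}$ of the tapered sequence.

\subsection{Estimates for a nanodiamond}

We evaluate the bounds for the diamond of radius $230$~nm considered in Ref.~\cite{PMP}, with $M=1.8\times10^{-16}$~kg and $B'=10^4$~T/m. Then $\omega=706\ {\rm s}^{-1}$ and $x_e=2.07$~nm. Loops with $N=2$ have $\tau=17.8$~ms and $D=16.5$~nm, about $800x_0$. We choose $\ell=10\ \mu$m and $n=30$, so that $t_c=0.17$~s. Equation~(\ref{L}) holds for $L=28$, which gives $T=0.50$~s and $T_*=2.9$~s.

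Condition~(\ref{cond}) then admits $F_0\le2\times10^{-19}$~N, comparable to the spin force itself, and Eq.~(\ref{main}) reads
\begin{equation}
\epsilon\le(1.1\times10^{18}\ {\rm N}^{-1})\,F_0 .
\end{equation}
Any force with $F_0=10^{-20}$~N thus changes the coherence by at most $1.1\%$, although $F_0DT/\hbar\approx8\times10^5$.

At the same separation, Eq.~(\ref{sign}) gives $\chi>3\times10^{21}\ {\rm N}^{-1}$ for the doubled loop. The Thue--Morse sequence of 32 loops, $P=\prod_{m=0}^4(1-z^{2^m})$, has about the same duration as ours, and $\theta=1/4$ gives $\chi>2.8\times10^{21}\ {\rm N}^{-1}$. The proven gain over both exceeds a factor of $2500$. A doubled loop that fills the whole $0.50$~s reaches a separation $14$ times larger, but has $\chi>5\times10^{24}\ {\rm N}^{-1}$. These figures compare worst cases. For a particular weak and strictly static potential, a concatenated sequence may do better than ours.

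The full gain demands precise control. Errors $\delta c$ in the amplitudes, to which any sequence of loops is exposed, shift each path by at most $D\delta c/2$ and add at most $F_0DT\delta c/\hbar$ to $\epsilon$. Setting the amplitudes with $\pi$-pulses adds at most
\begin{equation}
\label{pwm}
\frac{F_0Tx_e(\omega h)^2}{4\hbar}.
\end{equation}
In our example, either $\delta c\approx10^{-8}$ or $h\approx1\ \mu$s roughly doubles the bound. With $h\approx10\ \mu$s, or $10^5$ pulses, the proven gain is still above $20$.

\section*{Conclusion}

We have shown that one motional decoupling sequence protects a spin-dependent-force interferometer against all analytic potentials below a classical threshold, including anharmonic and time-dependent ones. The protection holds to all orders and for every motional state. Its exponent, $\pi vt_c/D$, is the best that the trap and the spin force allow, and it is out of reach for loops of equal amplitude. Effects that are quadratic in the displacement, such as the coupling between two synchronised interferometers, add up with weights $c_j^2$ and are not cancelled.

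Our analysis is one-dimensional and assumes ideal pulses. It does not cover rotations, or noise with no analytic time scale, such as the sudden flips of surface spins identified in Ref.~\cite{PMP}. With $\pi$-pulses alone, our bound on the additional error falls only quadratically with the pulse spacing. Whether fewer pulses suffice for cold motional states remains open.

\appendix

\section{Proof of the decoupling bound}
\label{app:upper}

We slide the envelope and the potential together along an infinite train of loops. A shift by $\tau$ exchanges the arms, while analyticity forces the relative propagator to depend only very weakly on the shift. Throughout, $\Phi=F_0\ell T_*/\hbar$.

\subsection{Preliminaries}

We may assume that $\mu$ vanishes for $|k|<k_0$, since no constant in the final bound depends on $k_0>0$. Indeed, given any $\mu$, discard its part with $0<|k|<k_0$ and multiply the homogeneous force, $k=0$, by $e^{-k_0\ell}\cos k_0x$. This does not increase $F_0$. A function of time added to $V$ does not change $\epsilon$, and with $V(0,t)=0$ the new potentials are bounded by $F_0|x|$ and tend to $V$ pointwise as $k_0\to0$. By Duhamel's formula and dominated convergence, the propagators converge on states of finite energy, and hence strongly. A norm bound survives this limit.

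We can then take $V=\int(i/k)e^{i(kx+\nu t)}d\mu$, which is bounded. Let $X$ be self-adjoint and let $Z,Z'$ be bounded, not necessarily Hermitian, with norms at most $\ell$. The Dyson series gives $\|e^{ik(X+Z)}\|\le e^{|k|\ell}$, and Duhamel's formula gives
\begin{equation}
\|e^{ik(X+Z)}-e^{ik(X+Z')}\|\le|k|e^{|k|\ell}\|Z-Z'\|.
\end{equation}
Integrating over $\mu$, we find for $|{\rm Im}\,t|\le t_c$
\begin{align}
\label{Fb}
\|F(X+Z,t)\|&\le F_0,\\
\label{Vb}
\|V(X+Z,t)-V(X+Z',t)\|&\le F_0\|Z-Z'\|.
\end{align}

In the strip $|{\rm Im}\,t|<t_c$ we have ${\rm Re}\cosh(\pi t/2t_c)>0$. Hence $|g(t)|\le e^\Lambda=\ell/D$ there. We also need the auxiliary cutoff
\begin{equation}
\eta(t)=1-\exp\left[-\frac{R}{\cosh(\pi t/2t_c)}\right],\quad R=n\cosh\frac{\pi T}{4t_c},
\end{equation}
which is analytic in the same strip. On the real axis $0<\eta<1$, and $1-\eta\le e^{-n}$ for $|t|\le T/2$. We use $|1-e^{-w}|\le\min(2,|w|)$ for ${\rm Re}\,w\ge0$, and $|\cosh(u+iy)|\ge|\sinh u|$. On every horizontal line of the strip these give
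\begin{align}
\int|\eta|\,dt&\le\frac{4t_c}{\pi}\int_0^\infty\min\Big(2,\frac{R}{\sinh u}\Big)du\nonumber\\
&=\frac{4t_c}{\pi}\Big[2\arsinh\frac R2+R\arsinh\frac2R\Big]\nonumber\\
&\le\frac{8t_c}{\pi}\big[\ln(R+1)+1\big]\le T_* .
\label{eta}
\end{align}

\subsection{A periodic family of interferometers}

For complex $z$ with $|{\rm Im}\,z|<t_c$, and for all integers $j$, define
\begin{equation}
q_z(t)=(-1)^jg(t_j-z)\,q_1(t-j\tau)
\end{equation}
on $j\tau\le t\le(j+1)\tau$. Then $|q_z|\le\ell/2$. Let
\begin{equation}
H^\pm_z(t)=\eta(t-z)\,V\big(\hat x(t)\pm q_z(t),t-z\big).
\end{equation}
These operators are analytic in $z$, and their norms are integrable over $t$ uniformly in $z$. Their Dyson series therefore define bounded, invertible propagators $U_\pm(t;z)$ from $-\infty$ to $t$, analytic in $z$ and unitary for real $z$. We write $S_\pm(z)=U_\pm(\infty;z)$. Since $\hat x(t+\tau)=\hat x(t)$ and $q_{z+\tau}(t+\tau)=-q_z(t)$, we have $H^\pm_{z+\tau}(t+\tau)=H_z^\mp(t)$, and so
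\begin{equation}
\label{swap}
S_\pm(z+\tau)=S_\mp(z).
\end{equation}

The norms of $S_\pm(z)$ may be huge for complex $z$, but the Heisenberg positions remain under control. From $[\hat x(t'),\hat x(t)]=i\hbar\sin\omega(t-t')/(M\omega)$ we obtain $U_\pm^{-1}\hat x(t)U_\pm=\hat x(t)+Y_\pm(t;z)$, with
\begin{multline}
\label{Y}
Y_\pm(t;z)=\int_{-\infty}^t dt'\,\frac{\sin\omega(t-t')}{M\omega}\,\eta(t'-z)\\
\times F\big(\hat x(t')+Y_\pm(t';z)\pm q_z(t'),t'-z\big).
\end{multline}
Let $y(t)$ be the integral of $|\eta|\,\|F\|/(M\omega)$ up to time $t$, with the arguments shown in Eq.~(\ref{Y}). It is continuous and nondecreasing, vanishes at $-\infty$, and bounds $\|Y_\pm\|$. As long as $y\le\ell/2$, Eq.~(\ref{Fb}) applies, and Eqs.~(\ref{eta}) and (\ref{cond}) give $y(t)<\ell/2$ at finite $t$. Hence $y$ never reaches $\ell/2$, and
\begin{equation}
\label{Yb}
\|Y_\pm(t;z)\|\le\ell/2 .
\end{equation}

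\subsection{The exponential estimate}

Define $A(z)=i\hbar\,(S_+^{-1}\partial_zS_+-S_-^{-1}\partial_zS_-)$. By Duhamel's formula, $A(z)=\partial_\zeta G(z,\zeta)|_{\zeta=z}$, where
\begin{multline}
G(z,\zeta)=\int dt\,\big[U_+^{-1}(t;z)H^+_\zeta(t)U_+(t;z)\\
-U_-^{-1}(t;z)H^-_\zeta(t)U_-(t;z)\big].
\end{multline}
The integrand equals $\eta(t-\zeta)$ times the difference of $V(\cdot,t-\zeta)$ at the two arguments $\hat x(t)+Y_\pm(t;z)\pm q_\zeta(t)$. Equations~(\ref{Vb}), (\ref{eta}) and (\ref{Yb}) then give $\|G\|\le2\ell F_0T_*=2\hbar\Phi$ for all $z$ and $\zeta$ in the strip. Cauchy's estimate on a circle of radius $\tau/\pi$ yields
\begin{equation}
\|A(z)\|\le\frac{2\pi\hbar\Phi}{\tau}\quad\text{for }|{\rm Im}\,z|<t_c-\frac\tau\pi .
\end{equation}
By Eq.~(\ref{swap}), $A(z+\tau)=-A(z)$. The Fourier series $A=\sum_mA_me^{i\pi mz/\tau}$ thus contains only odd $m$. Moving the contour for $A_m$ towards the edge of the strip gives $\|A_m\|\le(2\pi\hbar\Phi/\tau)e^{-|m|(n-1)}$. Summing over odd $m$, we have for real $z$
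\begin{equation}
\|A(z)\|\le\frac{\hbar\beta}{\tau},\qquad\beta=\frac{2\pi\Phi}{\sinh(n-1)}\le35\,\Phi e^{-n},
\end{equation}
where we used $n\ge3$.

Now consider the unitary $Q(z)=S_+S_-^{-1}$ for real $z$. It satisfies $i\hbar\,\partial_zQ=S_+AS_-^{-1}$, and $Q(\tau)=Q(0)^\dagger$ by Eq.~(\ref{swap}). Integrating from $0$ to $\tau$ gives
\begin{equation}
\label{QQ}
\|Q(0)-Q(0)^\dagger\|\le\beta .
\end{equation}
We claim that $\|Q(0)-1\|\le\beta$. This is trivial if $\beta\ge2$. If $\beta<2$, multiply all loop amplitudes by $\lambda\in[0,1]$. Equation~(\ref{QQ}) holds for every $\lambda$ and keeps the spectrum of $Q(0)$ away from $\pm i$. Since $Q(0)$ is norm continuous in $\lambda$ and equals $1$ at $\lambda=0$, its spectrum stays in the right half-plane. There $|e^{i\varphi}-1|\le2|\sin\varphi|$, which proves the claim. Therefore
\begin{equation}
\label{S}
\|S_+(0)-S_-(0)\|\le35\,\Phi e^{-n}.
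\end{equation}

\subsection{Return to the finite sequence}

At $z=0$ the path $q_z$ coincides with the actual path for $|t|\le T/2$. Outside this interval $|q_z|\le\ell e^{-n}/2$, by Eq.~(\ref{L}). Setting it to zero there changes each of $S_\pm(0)$ by at most $\Phi e^{-n}/2$, by Eqs.~(\ref{Vb}) and (\ref{eta}). The evolution outside the interval is now the same for both arms and drops out of the norm of their difference.

It remains to remove the cutoff inside the interval. Replace $\eta$ by $\eta+\lambda(1-\eta)$, and let $U_\pm$ be the resulting propagators from $-T/2$ to $T/2$. Then
\begin{multline}
i\hbar\,U_+^\dagger\,\partial_\lambda(U_+U_-^\dagger)\,U_-=\int_{-T/2}^{T/2}dt\,(1-\eta)\\
\times\big[V(\hat x+Y_++q,t)-V(\hat x+Y_--q,t)\big].
\end{multline}
Here $Y_\pm$ are the corresponding Heisenberg corrections, with $\|Y_\pm\|\le F_0T/(M\omega)\le\ell/2$. The right-hand side has norm at most $2\ell F_0Te^{-n}\le\hbar\Phi e^{-n}$. Integrating over $0\le\lambda\le1$ and adding the three contributions, we obtain $\epsilon\le37\,\Phi e^{-n}$. This proves Eq.~(\ref{main}).

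\subsection{Spin-dependent terms and the separation}

To include $W$, replace $V$ by $V\pm s_zW$ in $H_z^\pm$, where $s_z$ is the control of the path $q_z$ and $|s_z|\le\ell/D$. Equation~(\ref{swap}) is unchanged. At the complex arguments used above, $\|W\|\le W_0$ and $\|\partial_xW\|\le W_0/\ell$. The total force is therefore at most $\bar F=F_0+W_0/D$, so Eq.~(\ref{Yb}) holds, and $\|G\|\le2\ell\bar FT_*$. Let $\Phi$ now be defined with $\bar F$. Equation~(\ref{S}) follows as before. Removing the tails costs at most $g(T/2)T_*(F_0D/2+W_0)/\hbar\le\Phi e^{-n}$ per arm. Removing the cutoff costs at most $2T(\ell F_0+W_0)e^{-n}/\hbar\le\Phi e^{-n}$. The total is $38\,\Phi e^{-n}$.

Finally, take $W=0$ and consider the physical evolution. The mean distance between the arms is $2q+\langle Y_+-Y_-\rangle$. Let $d=\sup_t\|Y_+-Y_-\|$. The position operators are now self-adjoint, so $F$ is operator Lipschitz with constant $\int|k|\,d|\mu|\le F_0/(e\ell)$. The integral equation for $Y_\pm$ and Eq.~(\ref{cond}) give
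\begin{equation}
d\le\frac{F_0T}{eM\omega\ell}(d+D)\le\frac{d+D}{4e}.
\end{equation}
Hence $d\le D/(4e-1)<0.11D$.

\section{Proof of the lower bounds}
\label{app:lower}

\subsection{Susceptibility and the spectrum of the path}

Let $\tilde q(\Omega)=\int q(t)e^{i\Omega t}dt$. The real and imaginary parts of $V_0e^{i(kx+\nu t)}$, with $k,V_0>0$, each have strength $F_0=V_0ke^{k\ell+|\nu|t_c}$. We expand $U_+-U_-$ to first order in $V_0$ for both and combine the results. This gives
\begin{equation}
\Big\|\int e^{i\nu t}e^{ik\hat x(t)}\frac{\sin kq(t)}{k}\,dt\Big\|\le\hbar\chi\,e^{k\ell+|\nu|t_c}.
\end{equation}
Take the expectation value in the coherent state with $\langle\hat x(t)\rangle=(2/k)\cos(\omega t-\varphi)$, for which $\langle e^{ik\hat x(t)}\rangle=e^{-k^2x_0^2/2}e^{2i\cos(\omega t-\varphi)}$, and let $k\to0$. Multiplying by $e^{i\varphi}$ and averaging over $\varphi$ turns $e^{2i\cos(\omega t-\varphi)}$ into $iJ_1(2)e^{i\omega t}$. The Bessel function obeys $J_1(2)>1/2$, so
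\begin{equation}
\label{spec}
|\tilde q(\omega+\nu)|\le2\hbar\chi\,e^{|\nu|t_c}.
\end{equation}
Although we used states of large amplitude, $\tilde q(\omega+\nu)$ has a meaning for every state. It determines the first-order mismatch of the arms in phase space when the stiffness is modulated at frequency $\nu$.

\subsection{Arbitrary controls}

Let $\Gamma=\max_{|\nu|\le\pi/\tau}|\tilde q(\omega+\nu)|$. We prove that
\begin{equation}
\label{BF}
2\max|q|\le D+4\Gamma/\tau .
\end{equation}
Since $\Gamma\le2\hbar\chi e^n$ by Eq.~(\ref{spec}), this implies Eq.~(\ref{lower}). The argument adapts the classical Bohr--Favard inequality for functions with a spectral gap to a driven oscillator.

Place the maximum of $|q|$ at $t=0$, and define $a(t)=q\cos\omega t-(\dot q/\omega)\sin\omega t$. This function has compact support, and
\begin{equation}
a(0)=q(0),\qquad\dot a=-\omega x_e\,s(t)\sin\omega t .
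\end{equation}
Integration by parts gives
\begin{equation}
\tilde a(\nu)=\Big(1+\frac{\nu}{2\omega}\Big)\tilde q(\nu+\omega)+\Big(1-\frac{\nu}{2\omega}\Big)\tilde q(\nu-\omega).
\end{equation}
As $q$ is real and $\pi/\tau\le\omega/2$, it follows that $|\tilde a(\nu)|\le2\Gamma$ for $|\nu|\le\pi/\tau$.

We use the odd, integrable function
\begin{equation}
E(u)=\frac{\sin\pi u}{2\pi}\int_0^\infty e^{-|u|y}\tanh\frac y2\,dy,
\end{equation}
which is the error of the best $L^1$ approximation to $\frac12\sgn u$ by entire functions of exponential type $\pi$~\cite{Vaaler}. It satisfies $E'=\delta-K$, where $K$ has the Fourier transform $\tilde K(\xi)=(\xi/2)\cot(\xi/2)$ for $|\xi|\le\pi$ and zero elsewhere. To check this, expand the hyperbolic tangent to get
\begin{equation}
E(u)=\frac{\sin\pi u}{\pi}\Big[\frac1{2|u|}+\sum_{m\ge1}\frac{(-1)^m}{|u|+m}\Big].
\end{equation}
The partial fractions of $\pi/\sin\pi u$ show that $\frac12\sgn u-E(u)$ is entire of type $\pi$, which fixes the support of $\tilde K$. Poisson summation, with $E=0$ at the integers, then fixes its values. Summing a geometric series also gives, for $0<u<1$,
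\begin{equation}
\label{Esum}
\sum_{m\in\mathbb Z}|E(u+m)|=\frac{\sin\pi u}{2\pi}\int_{-\infty}^\infty\frac{e^{-uy}\,dy}{1+e^{-y}}=\frac12 .
\end{equation}

From $E'=\delta-K$ we have
\begin{equation}
a(0)=\frac1\tau\int K(t/\tau)\,a(t)\,dt-\int E(t/\tau)\,\dot a(t)\,dt .
\end{equation}
Since $0\le\tilde K\le1$, Parseval's identity bounds the first term by $2\Gamma/\tau$. Since $|\sin\omega t|$ has period $\tau$, Eq.~(\ref{Esum}) bounds the second by
\begin{equation}
\frac{\omega x_e}{2}\int_0^\tau|\sin\omega t|\,dt=2Nx_e=\frac D2 .
\end{equation}
This proves Eq.~(\ref{BF}).

\subsection{Sequences of equal loops}

For a sequence of loops, $|\tilde q(\omega+\nu)|=|\tilde q_1(\omega+\nu)|\,|P(e^{i\nu\tau})|$, because $e^{i\omega\tau}=1$. Equation~(\ref{q1}) gives $\tilde q_1(\omega)=-\pi N^2x_e/\omega=-D\tau/8$. Moreover,
\begin{equation}
|e^{-i\nu\tau/2}\tilde q_1(\omega+\nu)-\tilde q_1(\omega)|\le\frac D2|\nu|\int_0^\tau\Big|t-\frac\tau2\Big|dt,
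\end{equation}
and the right-hand side equals $D|\nu|\tau^2/8$. Thus $|\tilde q_1(\omega+\nu)|\ge D\tau/16$ for $|\nu|\tau\le1/2$. Inserting this in Eq.~(\ref{spec}), with $\theta=\nu\tau$, proves Eq.~(\ref{sign}).

\section{Realisation with $\pi$-pulses at a fixed gradient}
\label{app:pulses}

Divide each half period into equal cells of length $h$, and let $\vartheta=\omega h/2\le\pi/2$. Consider a cell centered at $t=0$ on which the desired control is $c\in[0,1]$. For negative $c$ all signs are reversed. We apply the control $+1$, except on $|t|<b$, where we apply $-1$, with
\begin{equation}
\sin\omega b=\frac{1-c}{2}\sin\vartheta .
\end{equation}
The deviation $\delta s$ from the desired control is even, and this choice makes $\int\delta s\,e^{i\omega t}dt$ vanish on the cell. The deviations $\delta q$ and $\delta\dot q$ of the path therefore vanish at every cell boundary, and the protocol stays closed.

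Within the cell $\delta q$ is even. For $t\le0$ it is given by
\begin{equation}
\delta q(t)=\omega x_e\int_{-h/2}^t\sin\omega(t-t')\,\delta s(t')\,dt',
\end{equation}
where the kernel is nonnegative. We have $\delta s\le1$ everywhere, while $\delta s$ is negative only for $|t|<b$, where it is at least $-2$. Hence
\begin{equation}
-2x_e(1-\cos\omega b)\le\delta q\le x_e(1-\cos\vartheta).
\end{equation}
Since $\omega b\le\vartheta/2$, this gives $|\delta q|\le x_e(\omega h)^2/8$. Each of $U_\pm$ changes by at most $F_0T\max|\delta q|/\hbar$, which proves Eq.~(\ref{pwm}). Opposite loops receive opposite pulse patterns, so constant homogeneous forces still cancel exactly.

\end{document}
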